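# Universality of growth in Gaussian elimination without pivoting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit law of the growth factor of Gaussian elimination without pivoting for matrices with independent, identically distributed, centered subgaussian entries, including random signs. The growth is caused by the nearly singular leading minors, which we show to form a universal Poisson process.

## 1. Introduction

We consider Gaussian elimination without pivoting for an $n\times n$ matrix $A_n$ with independent, identically distributed (i.i.d.) entries. Let $A_k$ be the $k\times k$ minor in its top left corner. If all these minors are invertible, the algorithm produces the factorization $A_n=LU$, with $L$ unit lower triangular. After $k$ steps it works with the Schur complement $S^{(k)}$ of $A_k$ in $A_n$. Its numerical stability is governed by Wilkinson's *growth factor* [6],
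$$
\rho_n:=\frac{\max_{0\le k<n}\|S^{(k)}\|_{\max}}{\|A_n\|_{\max}},\qquad S^{(0)}:=A_n,
$$
where $\|\cdot\|_{\max}$ is the largest modulus of an entry. Growth is also often measured by $\|L\|_{\max}$ and $\|U\|_{\max}/\|A_n\|_{\max}$. We treat all these quantities together.

Average-case growth was studied by Trefethen and Schreiber [14]; for partial pivoting see [7, 15]. Without pivoting, polynomial bounds for Gaussian matrices are due to Yeung and Chan [16] and to Sankar, Spielman and Teng [12]. Recently Urschel [15, Theorem 1.3] proved that the growth of a Gaussian matrix, divided by $n^{3/2}$, converges to an inverse exponential law. Much less is known for other distributions. For finitely supported entries, Orellana Mateo, Urschel and West [9] showed that, with probability bounded away from zero, the factorization exists and has growth at most $n^{5/2+\delta}$.

We determine the order of growth and its limit law for every centered subgaussian distribution. The general statements are in Section 2. For random signs they give the following.

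**Theorem 1.1.** *Let the entries of $A_n$ be independent uniform signs. Then, for every $y>0$,*
$$
\lim_{n\to\infty}\mathbf P\big(\rho_n\le 2y\,n^{3/2}\log n\ \big|\ A_1,\dots,A_n\text{ are invertible}\big)=e^{-2/(3y)}.
$$

The growth comes from the few minors whose least singular value is of order $n^{-3/2}$. For a single matrix this singular value is well understood [5, 10, 13], and Sah, Sahasrabudhe and Sawhney [11] found the sharp asymptotics of its lower tail. Here we need the joint behavior of $n$ dependent events of probability about $1/n$. These events lie far below the resolution of the Berry–Esseen theorem.

Our starting point is the work of Cipolloni, Erdős and Kolupaiev [2] on the non-Hermitian minor process. They treat the size of the minor as a time variable, and compute correlations of log-determinants by comparing Hermitized resolvents of different sizes through a projection. In their stability bound [2, Lemma 6.1], a change of the size from $k$ to $k-m$ has the same effect as a spectral regularization $\eta=m/k$. The smallest singular values of $A_k/\sqrt k$ live on the scale $1/k$. This suggests that they forget their past after a large but bounded number of steps.

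We prove the form of this loss of memory that we need, and derive a Poisson limit from it. The results of [2] concern smooth statistics and do not detect rare events. In place of their two-resolvent law we use an exact identity, Lemma 6.1 below. It expresses the almost null vectors of $A_k$ through a projection of its last $m$ rows and the resolvent, at zero, of the remaining rectangular minor.

Two further ideas are borrowed. Projecting a few rows onto the kernel of the others is due to Tao and Vu [13]; see also [8] for coordinates of normal vectors. Using the lack of arithmetic structure [10] to compare tiny windows with larger ones is the approach of [11].

### Notations and conventions

The constants $c,C>0$ depend only on the entry distribution and on test functions or parameters that have been fixed. We write $M^{\mathsf t}$ for the transpose, $M^+$ for the Moore–Penrose inverse and $\|M\|_{\rm HS}$ for the Hilbert–Schmidt norm. For an $l\times k$ matrix with $l\le k$, we denote by $s(M)$ the least of its $l$ singular values. Convergence in law is written $\Rightarrow$.

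Throughout, $\xi$ is a standard Gaussian variable and $R$ is an independent variable distributed as the length of a standard Gaussian vector in $\mathbf R^2$. Thus
$$
\mathbf E|\xi|=\sqrt{2/\pi},\qquad \mathbf E R^{-1}=\sqrt{\pi/2}.
$$
We denote by $\mathrm{Fr}(\lambda)$ the inverse exponential law, with distribution function $e^{-\lambda/y}$.

## 2. Main results

Let $(a_{ij})_{i,j\ge1}$ be an infinite array of independent copies of $\chi$, and let $A_k:=(a_{ij})_{i,j\le k}$.

**Assumption 2.1.** The variable $\chi$ is real, $\mathbf E\chi=0$, $\mathbf E\chi^2=1$, and $\mathbf Ee^{c_0\chi^2}<\infty$ for some $c_0>0$.

This assumption is in force throughout the paper. No density is required.

Let $\Omega$ be the event that every $A_k$ is invertible. We always have $\mathbf P(\Omega)>0$, and $\mathbf P(\Omega)=1$ if $\chi$ has no atoms; see Appendix A.1. Since $\Omega$ is the decreasing limit of the events that $A_1,\dots,A_n$ are invertible, conditioning on either gives the same limits.

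### 2.1. Growth of the factors

On $\Omega$ define
$$
\Gamma_n:=\left(\frac{\|L\|_{\max}}{n\sqrt{2\log n}},\ \frac{\|U\|_{\max}}{n^{3/2}\sqrt{2\log n}},\ \frac{\max_{k<n}\|S^{(k)}\|_{\max}}{2n^{3/2}\log n},\ \frac{\max_{k\le n}\|A_k^{-1}\|}{n^{3/2}},\ \frac{\max_{k\le n}|U_{kk}|^{-1}}{\sqrt n}\right).
$$
Let $\mathcal P$ be the Poisson process of points $(t,x,p,q,\zeta)\in(0,1]\times[0,\infty)^4$ with intensity $\mathrm dt\otimes\mu$, where
$$
\mu:=\sqrt{2/\pi}\,\mathrm dx\otimes\mathrm{Law}(|\xi|)\otimes\mathrm{Law}(1/R)\otimes\mathrm{Law}(|\xi|).
$$

**Theorem 2.2 (Universality of growth).** *Conditionally on $\Omega$,*
$$
\Gamma_n\ \Rightarrow\ \max_{(t,x,p,q,\zeta)\in\mathcal P}\ \frac1x\Big(1,\ \sqrt t\,q\zeta,\ \sqrt t\,q,\ \sqrt t\,q,\ \frac p{\sqrt t}\Big),
\tag{2.1}
$$
*where the maximum is taken in each coordinate. The five limits have the laws $\mathrm{Fr}(\lambda)$ with, respectively,*
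$$
\lambda=\sqrt{\frac2\pi},\qquad \frac23\sqrt{\frac2\pi},\qquad \frac23,\qquad \frac23,\qquad \frac4\pi.
$$

In particular, $\sqrt n$ times the modulus of the smallest pivot is asymptotically exponential with rate $4/\pi$. The growth factor depends on $\chi$ only through the normalization $\|A_n\|_{\max}$.

**Corollary 2.3.** *The following hold conditionally on $\Omega$.*

*(i) If $|\chi|$ has finite essential supremum $b$, then $b\rho_n/(2n^{3/2}\log n)\Rightarrow\mathrm{Fr}(2/3)$.*

*(ii) If $\chi$ is Gaussian, then*
$$
\frac{\rho_n}{n^{3/2}\sqrt{\log n}}\Rightarrow\mathrm{Fr}\Big(\frac23\Big),\qquad \frac{\|U\|_{\max}}{n^{3/2}\|A_n\|_{\max}}\Rightarrow\mathrm{Fr}\Big(\frac2{3\sqrt\pi}\Big).
$$

*(iii) If the entries are instead uniform on $\{0,1\}$, then $\rho_n/(n^{3/2}\log n)\Rightarrow\mathrm{Fr}(2/3)$.*

Part (i) contains Theorem 1.1. The second limit in (ii) is the law found in [15]. Apart from (iii), we do not treat non-centered entries.

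### 2.2. Least singular values along the minor process

**Theorem 2.4 (Poisson limit).** *The points $(k/n,\ n^{3/2}s(A_k))$, $k\le n$, converge to the Poisson process on $(0,1]\times[0,\infty)$ with intensity $\sqrt t\,\mathrm dt\,\mathrm ds$.*

**Theorem 2.5 (Integral test).** *For any sequence $\psi_k\ge0$,*
$$
\mathbf P\big(\sqrt k\,s(A_k)\le\psi_k\text{ infinitely often}\big)=\begin{cases}0,&\sum_k\psi_k<\infty,\\ 1,&\sum_k\psi_k=\infty.\end{cases}
$$

## 3. Proof strategy

We first express the elimination through four scalar variables attached to each minor. We then state the known inputs and the three estimates on which the Poisson limit rests.

### 3.1. One step of the minor process

Let $M$ be a $k\times k$ matrix whose first $k-1$ rows form $B$ and whose last row is $x^{\mathsf t}$. Choose a unit vector $\nu(M)\in\ker B$, measurably in $B$, and set
$$
d(M):=\langle x,\nu\rangle,\qquad u(M):=\big(-(B^+)^{\mathsf t}x,\ 1\big),\qquad p(M):=\sqrt k\,|\langle e_k,\nu\rangle|,\qquad q(M):=\frac{\|u\|}{\sqrt k}.
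$$
If $B$ has full rank, then
$$
M\nu=d\,e_k,\qquad M^{\mathsf t}u=d\,\nu.
\tag{3.1}
$$
Moreover, $u$ is the only vector with last coordinate $1$ for which $M^{\mathsf t}u\in\mathbf R\nu$. If also $d\ne0$, multiplication by $M$ shows that
$$
M^{-1}=(B^+,0)+d^{-1}\nu u^{\mathsf t}.
\tag{3.2}
$$

We write $B_k,\nu_k,d_k,u_k,p_k,q_k$ for these objects when $M=A_k$. For a given $k$, put $r_i:=(a_{i1},\dots,a_{ik})^{\mathsf t}$ and $c_j:=(a_{1j},\dots,a_{kj})^{\mathsf t}$, and set
$$
\zeta_k:=\langle r_{k+1},\nu_k\rangle .
$$
On $\Omega$, for $i,j>k$, we have
$$
\begin{gathered}
L_{ik}=\frac{\langle r_i,\nu_k\rangle}{d_k},\qquad \frac1{U_{kk}}=\frac{\langle e_k,\nu_k\rangle}{d_k},\qquad U_{k+1,j}=S^{(k)}_{k+1,j},\\
S^{(k)}_{ij}=a_{ij}-\langle r_i,(B_k^+,0)c_j\rangle-\frac{\langle r_i,\nu_k\rangle\langle u_k,c_j\rangle}{d_k}.
\end{gathered}
\tag{3.3}
$$
Indeed, $L_{ik}$ is the ratio of the determinants obtained by appending the rows $r_i^{\mathsf t}$ and $r_k^{\mathsf t}$ to $B_k$. The formulas for $1/U_{kk}=(A_k^{-1})_{kk}$ and for $S^{(k)}$ follow from (3.2).

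The results on growth and Theorem 2.4 are consequences of the next theorem.

**Theorem 3.1.** *The points $(k/n,\ n|d_k|,\ p_k,\ q_k,\ |\zeta_k|)$, $k\le n$, converge in law to $\mathcal P$ in the vague topology. The same holds conditionally on any fixed event of positive probability.*

### 3.2. Known inputs

Let $Y_{k,m}$ consist of the first $k-m$ rows of $A_k$, so that $B_k=Y_{k,1}$.

**Theorem 3.2 ([10, Theorems 1.1, 4.1 and 4.3]).** *There are $c,c_1,C>0$ such that the following hold for large $k$ and all $\varepsilon>0$.*

*(i) For $0\le m<k$,*
$$
\mathbf P\big(s(Y_{k,m})\le\varepsilon(m+1)/\sqrt k\big)\le(C\varepsilon)^{m+1}+e^{-ck}.
$$

*(ii) For $0<m<ck$, the distance $D$ from the last row of $A_k$ to the row span of $Y_{k,m}$ satisfies*
$$
\mathbf P(D<\varepsilon\sqrt m)\le(C\varepsilon)^m+e^{-ck}.
$$

*(iii) With probability at least $1-e^{-ck}$, the vector $\nu=\nu_k$ is* unstructured*, meaning that*
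$$
\operatorname{dist}(\theta\nu,\mathbf Z^k)\ge c_1\min\{|\theta|,\sqrt k\}\qquad\text{for all }|\theta|\le e^{c_1k}.
$$

We also use the local law for the Hermitization, [3, Theorem 3.1], as stated in [2, Theorem 3.2]. We need only the following special case.

**Theorem 3.3.** *Let $H_k:=k^{-1/2}\begin{pmatrix}0&A_k\\A_k^{\mathsf t}&0\end{pmatrix}$ and $\eta:=k^{-1/4}$. For large $k$, with probability at least $1-k^{-3}$, all diagonal entries of $(H_k-\mathrm i\eta)^{-1}$ have modulus at most $2$.*

Call this event $\mathcal D_k$. It has the following consequence, proved in Appendix A.2.

**Lemma 3.4 (Delocalization).** *On $\mathcal D_k$, every unit vector $v$ with $\|A_kv\|\le k^{1/4}$ or $\|A_k^{\mathsf t}v\|\le k^{1/4}$ satisfies $\|v\|_\infty\le2k^{-1/8}$. For fixed $m$, with probability tending to one, this bound holds for all unit vectors in $\ker Y_{k,m}$.*

### 3.3. Conditional estimates

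Let $\mathcal F_k$ be generated by the first $k$ rows of the array, and put $h_k:=\|B_k^+\|_{\rm HS}/\sqrt k$.

**Proposition 3.5 (A priori bounds).** *There are events $\mathcal E_k$, determined by $B_k$, on which $B_k$ has full rank and $\nu_k$ is unstructured, such that*
$$
\mathbf P(\mathcal E_k^c)\le Ck^{-3},\qquad \mathbf P(h_k>y,\ \mathcal E_k)\le Cy^{-2}\quad(y>0).
\tag{3.4}
$$
*On $\mathcal E_k$, for all $\delta\ge k^{-2}$,*
$$
\mathbf P(|d_k|\le\delta\mid\mathcal F_{k-1})\le C\delta,\qquad \mathbf E\big[q_k^2\,\mathbf 1(|d_k|\le\delta)\mid\mathcal F_{k-1}\big]\le C\delta(1+h_k^2).
\tag{3.5}
$$

The next result says that conditioning on a tiny value of $d_k$ does not affect the other variables. For $g\in C_c([0,\infty)^4)$ set
$$
\bar g(p,q):=\sqrt{2/\pi}\int_0^\infty\mathbf E\,g(x,p,q,|\xi|)\,\mathrm dx .
$$

**Proposition 3.6 (Local limit).** *For any sequence with $k^{-2}\le\delta_k\to0$,*
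$$
\delta_k^{-1}\,\mathbf E\big[g(|d_k|/\delta_k,p_k,q_k,|\zeta_k|)\mid\mathcal F_{k-1}\big]-\mathbf E\big[\bar g(p_k,q_k)\mid\mathcal F_{k-1}\big]\longrightarrow0\quad\text{in }L^1.
$$

The second term still depends on the smallest singular values of $B_k$, and it does not concentrate. It becomes deterministic once we go back by a bounded number of steps.

**Proposition 3.7 (Loss of memory).** *For $F\in C_c([0,\infty)^2)$,*
$$
\lim_{m\to\infty}\limsup_{k\to\infty}\ \mathbf E\,\Big|\,\mathbf E[F(p_k,q_k)\mid\mathcal F_{k-m}]-\mathbf EF(|\xi|,1/R)\Big|=0.
$$

Propositions 3.5 and 3.6 are proved in Section 5, and Proposition 3.7 in Section 6.

## 4. Poisson limit: Proof of the main results

### 4.1. Proof of Theorem 3.1

Let $f\ge0$ be continuous and supported in $[\varepsilon,1]\times[0,T]^4$. Put $g:=1-e^{-f}$ and
$$
\gamma_k:=g(k/n,n|d_k|,p_k,q_k,|\zeta_k|),\qquad \lambda(t):=\int g(t,\cdot)\,\mathrm d\mu,\qquad J_k:=\prod_{j\le k}(1-\gamma_j).
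$$
Note that $0\le\gamma_k\le1$ and that $\gamma_k$ is $\mathcal F_{k+1}$-measurable. Propositions 3.6 and 3.7 give
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\ \max_{\varepsilon n\le k\le n}\mathbf E\,\big|\,n\,\mathbf E[\gamma_k\mid\mathcal F_{k-m}]-\lambda(k/n)\big|=0.
\tag{4.1}
$$
The uniformity in $k$ has two sources. Proposition 3.6 holds for every admissible sequence $\delta_k$, hence uniformly for $\delta\in[\varepsilon/k,1/k]$. Also, by uniform continuity and (3.4)–(3.5), the family $g(t,\cdot)$ can be approximated by finitely many of its members.

Applying (3.4)–(3.5) once, and then twice, gives
$$
\mathbf E\gamma_k\le C/n,\qquad \mathbf E\gamma_j\gamma_k\le C/n^2\quad(j<k).
\tag{4.2}
$$
Let $Z$ be bounded and measurable with respect to some fixed $\mathcal F_l$. The variable $J_{k-m-1}$ is $\mathcal F_{k-m}$-measurable, and
$$
|J_{k-1}-J_{k-m-1}|\le\sum_{j=k-m}^{k-1}\gamma_j .
$$
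By (4.2), we may replace $J_{k-1}$ by $J_{k-m-1}$ in $\mathbf E[ZJ_{k-1}\gamma_k]$ at the cost $O(m/n^2)$. We then apply (4.1) and undo the replacement. Since $m$ is arbitrary, this yields
$$
\mathbf E[ZJ_k]=\Big(1-\frac{\lambda(k/n)}n\Big)\mathbf E[ZJ_{k-1}]+o(1/n),
$$
uniformly in $k\le n$. Hence
$$
\mathbf E[ZJ_n]\to\mathbf EZ\cdot\exp\Big(-\int_0^1\lambda(t)\,\mathrm dt\Big).
$$
By approximation in $L^1$, this extends to every bounded $Z$. The exponential is the Laplace functional of $\mathcal P$ at $f$, which proves the theorem. ∎

### 4.2. Proof of Theorems 2.2 and 2.4

For $k\le n$ define
$$
\alpha_k:=\max_{k<i\le n}\frac{|\langle r_i,\nu_k\rangle|}{\sqrt{2\log n}},\qquad \beta_k:=\max_{k<j\le n}\frac{|\langle c_j,u_k\rangle|}{\|u_k\|\sqrt{2\log n}},
$$
with empty maxima equal to zero. The vectors $r_i,c_j$ with $i,j>k$ are independent of each other and of $A_k$. By the subgaussian tail bound, the conditional moments of $\alpha_k,\beta_k,\zeta_k$ given $A_k$ are bounded uniformly in $k$ and $n\ge2$.

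**Step 1: reduction to the rank one term.** For any $k_*$, (3.4) gives
$$
\sum_{k_*\le k\le n}\mathbf P\big(\|B_k^+\|_{\rm HS}>n^{5/4}\big)\le Cn^{-1/2}+Ck_*^{-2}.
$$
The finitely many norms with $k<k_*$ do not depend on $n$. Thus $\max_{k\le n}\|B_k^+\|_{\rm HS}\le n^{5/4}$ with probability tending to one.

Put $M:=(B_k^+,0)$. Applying the subgaussian bound to the coordinates of $c_j$ in a singular basis of $M$, and then to $r_i$, gives
$$
|\langle r_i,Mc_j\rangle|\le\|Mc_j\|\log n\le\|M\|_{\rm HS}\log^2n .
$$
With probability tending to one this holds for all $k<i,j\le n$, and also $\|A_n\|_{\max}\le\log n$. By (3.2)–(3.3), on $\Omega$ and with $t=k/n$,
$$
\Gamma_n=\max_{k\le n}\frac1{n|d_k|}\Big(\alpha_k,\ \sqrt t\,q_k|\zeta_k|\beta_k,\ \sqrt t\,q_k\alpha_k\beta_k,\ \sqrt t\,q_k,\ \frac{p_k}{\sqrt t}\Big)+o(1),
\tag{4.3}
$$
where the error tends to zero in probability.

**Step 2: truncation.** Set
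$$
\Theta_k:=(1+\alpha_k)(1+\beta_k)(1+|\zeta_k|)(1+p_k+q_k).
$$
Every coordinate of the $k$-th term in (4.3) is at most $\Theta_k/(\sqrt{nk}\,|d_k|)$.

Exchangeability of the columns gives $\mathbf E[p_k^2;\mathcal E_k]\le1$, and (3.4) gives $\mathbf E[h_k^{3/2};\mathcal E_k]\le C$. Condition first on $A_k$ and then on $B_k$. By (3.5) and Hölder's inequality,
$$
\mathbf E\big[\Theta_k^{3/2};\ |d_k|\le\delta,\ \mathcal E_k\big]\le C\delta\qquad(\delta\ge k^{-2}).
$$
Split the range of $\Theta_k$ into the intervals $[2^j\Lambda,2^{j+1}\Lambda)$ and use Markov's inequality. For all $\Lambda\ge1$ we obtain
$$
\mathbf P\big(|d_k|\le\delta\Theta_k,\ \Theta_k\ge\Lambda\big)\le C\delta\Lambda^{-1/2}+Ck^{-2}.
\tag{4.4}
$$
By monotonicity in $\delta$, this holds for all $\delta>0$.

Fix $y>0$, and call $k$ *relevant* if $\Theta_k\ge y\sqrt{nk}\,|d_k|$. The other indices contribute less than $y$ to (4.3). Apply (4.4) with $\delta=1/(y\sqrt{nk})$, both for $\Lambda=1$ and for large $\Lambda$. The expected number of relevant $k\in[k_*,n]$ for which $k/n\notin[\varepsilon,1-\varepsilon]$ or $\Theta_k\ge\Lambda$ is then at most
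$$
Cy^{-1}\big(\sqrt\varepsilon+\Lambda^{-1/2}\big)+C/k_*+o(1).
$$
On $\Omega$, a fixed $k<k_*$ is relevant with probability tending to zero, because $d_k\ne0$ and $\Theta_k$ is tight. Thus, up to an event of arbitrarily small probability, all relevant indices correspond to points of Theorem 3.1 in the compact set
$$
\mathcal C:=[\varepsilon,1-\varepsilon]\times\big[0,\Lambda/(y\sqrt\varepsilon)\big]\times[0,\Lambda]^3.
$$

**Step 3: the Gaussian maxima.** Let $\varepsilon n\le k\le(1-\varepsilon)n$. On $\mathcal D_k\cap\mathcal E_k\cap\{|d_k|\le1\}$, (3.1) and Lemma 3.4 show that both $w=\nu_k$ and $w=u_k/\|u_k\|$ satisfy $\|w\|_\infty\le2k^{-1/8}$.

Let $x$ be an independent vector with i.i.d. entries distributed as $\chi$, and put $\ell:=\sqrt{2\log n}$. For such $w$ and fixed $\theta$, Taylor expansion gives
$$
\ell^{-2}\log\mathbf Ee^{\theta\ell\langle x,w\rangle}\to\theta^2/2 .
$$
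By the Gärtner–Ellis theorem [4, Theorem 2.3.6],
$$
\mathbf P(|\langle x,w\rangle|>b\ell)=n^{-b^2+o(1)}\qquad(b>0).
$$
Each of $\alpha_k,\beta_k$ is a maximum of $n-k\ge\varepsilon n$ conditionally independent variables of this form, divided by $\ell$. Hence both tend to $1$ in conditional probability given $A_k$, uniformly on the event above.

Since $\mathbf P(n|d_k|\le T)\le C/n$ for fixed $T$, a union bound shows that $\alpha_k,\beta_k\to1$ in probability, simultaneously for all points in $\mathcal C$.

**Step 4: conclusion.** Theorem 3.1, conditioned on $\Omega$, now identifies the limit of the maximum over the points in $\mathcal C$. Here we use that $\mathcal P$ almost surely has no point on the boundary of $\mathcal C$ or on $\{x=0\}$. Letting $\varepsilon\to0$ and $\Lambda\to\infty$, and finally $y\to0$, proves (2.1).

For a nonnegative function $\varphi(t,p,q,\zeta)$, the maximum of $\varphi/x$ over $\mathcal P$ has law $\mathrm{Fr}(\lambda)$ with
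$$
\lambda=\sqrt{2/\pi}\int_0^1\mathbf E\,\varphi(t,|\xi|,1/R,|\xi'|)\,\mathrm dt,
$$
where $\xi'$ is an independent copy of $\xi$. This gives the five constants in Theorem 2.2.

For Theorem 2.4, all $A_k$ with $k\ge\varepsilon n$ are invertible with probability tending to one, by Theorem 3.2(i). By (3.2) and Step 1, uniformly in $\varepsilon n\le k\le n$,
$$
\frac1{n^{3/2}s(A_k)}=\frac{\sqrt{k/n}\,q_k}{n|d_k|}+o(1).
$$
The truncation in Step 2 therefore applies. The limit is the image of $\mathcal P$ under $(t,x,p,q,\zeta)\mapsto(t,x/(\sqrt t\,q))$. Its intensity is $\sqrt{2/\pi}\,\mathbf ER^{-1}\sqrt t\,\mathrm dt\,\mathrm ds=\sqrt t\,\mathrm dt\,\mathrm ds$. ∎

**Proof of Corollary 2.3.** In (i) we have $\|A_n\|_{\max}\to b$, and in (ii) we have $\|A_n\|_{\max}/(2\sqrt{\log n})\to1$ in probability. For (iii), perform one elimination step on a sign matrix of size $n+1$. It gives
$$
S^{(1)}_{ij}=-2a_{11}a_{i1}a_{1j}\,b_{ij},\qquad b_{ij}:=\tfrac12(1-a_{11}a_{i1}a_{1j}a_{ij}),
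$$
and the $b_{ij}$ are independent and uniform on $\{0,1\}$. Changing the signs of rows and columns affects neither invertibility nor the moduli of the entries of Schur complements. So (iii) follows from (i). ∎

### 4.3. Proof of Theorem 2.5

The convergent case follows from Theorem 3.2(i) with $m=0$ and the Borel–Cantelli lemma.

In the divergent case we may decrease $\psi_k$ so that it tends to zero and still has a divergent sum. We also discard the indices with $\psi_k<k^{-3/2}$. By (3.1), the event $\mathcal A_k:=\{\sqrt k\,s(A_k)\le\psi_k\}$ contains $\{|d_k|\le\psi_kq_k\}$; if $B_k$ is not of full rank, then $\mathcal A_k$ holds trivially.

Fix $\varepsilon>0$. Proposition 3.7 implies $(p_k,q_k)\Rightarrow(|\xi|,1/R)$. Hence there is a compact set $\mathcal C'\subset[0,\infty)\times(0,\infty)$ that contains $(p_k,q_k)$ with probability at least $1-\varepsilon-o(1)$. Choose $g\in C_c([0,\infty)^4)$ with $0\le g\le\mathbf 1(x\le q)$ and $\bar g\ge4c_\varepsilon>0$ on $\mathcal C'$. Markov's inequality and Proposition 3.6 give
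$$
\mathbf P\big(\mathbf P(\mathcal A_k\mid\mathcal F_{k-1})<c_\varepsilon\psi_k\big)\le2\varepsilon+o(1).
$$
By Markov's inequality again, with probability at least $1-4\varepsilon-o(1)$,
$$
\sum_{k\le N}\mathbf P(\mathcal A_k\mid\mathcal F_{k-1})\ge\frac{c_\varepsilon}2\sum_{k\le N}\psi_k .
$$
Letting $N\to\infty$ and then $\varepsilon\to0$, we see that the series of conditional probabilities diverges almost surely. Lévy's conditional Borel–Cantelli lemma completes the proof. ∎

## 5. Proof of Propositions 3.5 and 3.6

In this section $x\in\mathbf R^k$ has i.i.d. entries distributed as $\chi$. We write $\hat\chi(t):=\mathbf Ee^{\mathrm it\chi}$ and $\Phi(w):=\mathbf Ee^{\mathrm i\langle x,w\rangle}=\prod_j\hat\chi(w_j)$.

### 5.1. A priori bounds

Let $\nu$ be unstructured and $k$ large. We claim that, for $v\in\mathbf R^k$, $|\theta|\le k^3$ and any set $I$ of at most two indices,
$$
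\prod_{j\notin I}|\hat\chi(\theta\nu_j+v_j)|\le C\exp\big(C\|v\|^2-c\min\{\theta^2,k\}\big).
\tag{5.1}
$$
Here $\nu_j$ denotes the $j$-th coordinate of $\nu$.

Let $\tilde\chi$ be the difference of two independent copies of $\chi$. Then
$$
|\hat\chi(t)|\le\exp\big(-\tfrac12\mathbf E[1-\cos t\tilde\chi]\big)\le\exp\big(-4\,\mathbf E\operatorname{dist}(t\tilde\chi/2\pi,\mathbf Z)^2\big).
$$
So the left side of (5.1) is at most
$$
\exp\big(2-4\,\mathbf E\operatorname{dist}(\tilde\chi(\theta\nu+v)/2\pi,\mathbf Z^k)^2\big).
$$
Restrict the expectation to an event $\{a\le|\tilde\chi|\le b\}$ of positive probability, with $a>0$. On it, the squared distance is at least $c\min\{\theta^2,k\}-C\|v\|^2$, by the triangle inequality and the definition of an unstructured vector. This proves (5.1).

We use the kernel
$$
\kappa(t):=t^{-2}\big(\sin^2t+\sin^2(\sqrt2\,t)\big).
$$
It is continuous, strictly positive and integrable. It can be written as $\kappa(t)=\int\hat\kappa(\theta)e^{\mathrm i\theta t}\mathrm d\theta$, with $\hat\kappa$ continuous and supported in $[-3,3]$. For any integrable $F(x)$,
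$$
\delta^{-1}\mathbf E\big[F(x)\kappa(\langle x,\nu\rangle/\delta)\big]=\int\hat\kappa(\delta\theta)\,\mathbf E\big[F(x)e^{\mathrm i\theta\langle x,\nu\rangle}\big]\mathrm d\theta .
\tag{5.2}
$$

**Proof of Proposition 3.5.** For large $k$, let $\mathcal E_k$ be the event that $s(B_k)\ge k^{-2}$ and $\nu_k$ is unstructured. For the remaining $k$, let it be empty. Theorem 3.2 gives $\mathbf P(\mathcal E_k^c)\le Ck^{-3}$.

For a matrix $Y$ with independent rows, let $D_i$ be the distance from its $i$-th row to the span of the others. The Schur complement formula gives
$$
\operatorname{Tr}(YY^{\mathsf t})^{-1}=\sum_iD_i^{-2},\qquad D_i\ge s(Y).
\tag{5.3}
$$
Take $Y=Y_{k,2}$. By Cauchy interlacing, $s(Y)\ge s(B_k)$ and
$$
kh_k^2\le s(B_k)^{-2}+\operatorname{Tr}(YY^{\mathsf t})^{-1}.
$$
Theorem 3.2(ii) with $m=3$ gives $\mathbf E[D_i^{-2};\mathcal E_k]\le C$. Theorem 3.2(i) gives
$$
\mathbf P\big(s(B_k)^{-1}>y\sqrt k,\ \mathcal E_k\big)\le Cy^{-2}.
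$$
In both estimates the term $e^{-ck}$ is absorbed, because $s(B_k)\ge k^{-2}$ on $\mathcal E_k$. This proves (3.4).

For (3.5), condition on $B_k$ and write $\nu=\nu_k$. Expand $\langle x,w\rangle^2$ and use $|\hat\chi''|\le1$ and $|\hat\chi'(t)|\le|t|$. Together with (5.1), this gives, for $|\theta|\le k^3$,
$$
\big|\mathbf E\big[\langle x,w\rangle^2e^{\mathrm i\theta\langle x,\nu\rangle}\big]\big|
\le C\Big(\|w\|^2+\Big(\sum_j|w_j\theta\nu_j|\Big)^2\Big)e^{-c\min\{\theta^2,k\}}
\le C\|w\|^2(1+\theta^2)e^{-c\min\{\theta^2,k\}}.
$$
For $\delta\ge k^{-2}$, the integral in (5.2) runs over $|\theta|\le3k^2$. Taking $F=1$ and $F=\langle x,w\rangle^2$, we obtain
$$
\mathbf E\,\kappa(\langle x,\nu\rangle/\delta)\le C\delta,\qquad \mathbf E\big[\langle x,w\rangle^2\kappa(\langle x,\nu\rangle/\delta)\big]\le C\delta\|w\|^2.
\tag{5.4}
$$
Since $\kappa\ge c$ on $[-1,1]$, summing over the columns $w$ of $B_k^+$ proves (3.5). ∎

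### 5.2. Decoupling linear and quadratic forms

We need asymptotic independence between a delocalized linear form and a quadratic form in the orthogonal directions. No delocalization is required of the latter.

**Lemma 5.1.** *Suppose $w\perp v$, $\|w\|,\|v\|\le\Lambda$ and $\|w\|_\infty\le\gamma\le1$. Then*
$$
\big|\Phi(w+v)-e^{-\|w\|^2/2}\Phi(v)\big|\le C_\Lambda\gamma^{1/3}.
$$

The proof is in Appendix A.3.

**Lemma 5.2.** *Fix $m$. Let $V$ and $K$ be deterministic matrices depending on $k$, such that $V$ is a $k\times m$ isometry, $K$ is positive semidefinite, and*
$$
\max_j\|V^{\mathsf t}e_j\|\to0,\qquad KV=0,\qquad \sup_k\operatorname{Tr}K<\infty.
$$
*Let $X$ be an $m\times k$ matrix of independent copies of $\chi$, and suppose that $XKX^{\mathsf t}\Rightarrow Q$.*

*(i) We have $(XV,XKX^{\mathsf t})\Rightarrow(G,Q)$, where $G$ is a standard Gaussian $m\times m$ matrix independent of $Q$.*

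*(ii) Suppose that $m=1$, that $V=\nu$ is unstructured, and that $k^{-2}\le\delta=\delta_k\to0$. Then, for $g\in C_c(\mathbf R\times[0,\infty))$,*
$$
\delta^{-1}\mathbf E\,g\big(\langle x,\nu\rangle/\delta,\ \langle x,Kx\rangle\big)\to\frac1{\sqrt{2\pi}}\int_{\mathbf R}\mathbf E\,g(t,Q)\,\mathrm dt.
$$

**Proof.** Let $T$ be a fixed positive semidefinite $m\times m$ matrix, and let $Z$ be an independent standard Gaussian $m\times k$ matrix. Then
$$
\exp\big(-\tfrac12\operatorname{Tr}TXKX^{\mathsf t}\big)=\mathbf E_Z\exp\big(\mathrm i\operatorname{Tr}X^{\mathsf t}T^{1/2}ZK^{1/2}\big).
\tag{5.5}
$$
The rows of $T^{1/2}ZK^{1/2}$ are orthogonal to the range of $V$, and their norms are tight. Apply Lemma 5.1 to each row of $X$, with $w=V\theta$ for a fixed $\theta\in\mathbf R^m$ depending on the row, and then average over $Z$. This shows that the joint Fourier–Laplace transform of $(XV,XKX^{\mathsf t})$ converges to that of $(G,Q)$. The pair is tight, so (i) follows.

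For (ii) we use the classical device for local limit theorems [1, Chapter 10]. Fix $\omega\in\mathbf R$ and $\Lambda>0$. Uniformly in $v\perp\nu$ with $\|v\|\le\Lambda$,
$$
\begin{aligned}
\delta^{-1}\mathbf E\big[\kappa(\langle x,\nu\rangle/\delta)\,e^{\mathrm i\omega\langle x,\nu\rangle/\delta+\mathrm i\langle x,v\rangle}\big]
&=\int\hat\kappa(\delta\theta-\omega)\Phi(\theta\nu+v)\,\mathrm d\theta\\
&=\sqrt{2\pi}\,\hat\kappa(-\omega)\Phi(v)+o(1).
\end{aligned}
$$
In the last step we used Lemma 5.1 for bounded $\theta$, and (5.1) for the rest of the integral. By (5.4), the left side is bounded uniformly over all $v$. We may therefore average over $v$ as in (5.5).

Consider the law of $(\langle x,\nu\rangle/\delta,\langle x,Kx\rangle)$, weighted by $\delta^{-1}\kappa(t)$, where $t$ is the first coordinate. We have shown that its Fourier–Laplace transform converges to that of the finite measure
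$$
(2\pi)^{-1/2}\kappa(t)\,\mathrm dt\otimes\mathrm{Law}(Q).
$$
The continuity theorem gives weak convergence. Testing against the bounded continuous function $g/\kappa$ proves (ii). ∎

### 5.3. Proof of Proposition 3.6

On $\mathcal E_k$ both terms in the proposition are bounded, by (3.5). The complement contributes at most $C\delta_k^{-1}k^{-3}\to0$ to the $L^1$ norm. By (3.4) and Lemma 3.4, it therefore suffices to prove convergence along any deterministic sequence of matrices $B_k$ satisfying $\mathcal E_k$ and
$$
h_k\le T,\qquad \|\nu_k\|_\infty\le2k^{-1/8},
$$
where $T$ is arbitrary but fixed.

Given $B_k$, the variable $\zeta_k$ is independent of the last row $x$ of $A_k$. It converges to $\xi$ by the central limit theorem. By uniform continuity of $g$ and (3.5), we may replace it by $\xi$.

Next, $p_k$ is determined by $B_k$, and
$$
q_k^2=k^{-1}+\langle x,Kx\rangle,\qquad K:=k^{-1}B_k^+(B_k^+)^{\mathsf t}.
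$$
Here $K\nu_k=0$ and $\operatorname{Tr}K\le T^2$. Every subsequence has a further subsequence along which $p_k$ converges in $[0,\infty]$ and $\langle x,Kx\rangle$ converges in law. If $p_k\to\infty$, both terms eventually vanish. Otherwise Lemma 5.2(ii) shows that they have the same limit. ∎

## 6. Proof of the loss of memory in Proposition 3.7

Write $Y:=Y_{k,m}$, and let $X$ consist of the last $m$ rows of $A_k$. When $Y$ has full rank, let $\Pi$ be the orthogonal projection onto $\ker Y$. Choose a $k\times m$ isometry $V$, measurably in $Y$, with
$$
VV^{\mathsf t}=\Pi,\qquad V^{\mathsf t}e_k=\sqrt{\Pi_{kk}}\,e_m .
$$
Set
$$
W:=XV,\qquad K:=\frac mk\,(Y^{\mathsf t}Y)^+.
$$

**Lemma 6.1 (Comparison of the two sizes).** *Suppose that $Y$ has full rank and the first $m-1$ rows of $W$ are linearly independent. With $\hat u:=u(W)/\|u(W)\|$, we have*
$$
p_k^2=\frac km\,\Pi_{kk}\;p(W)^2,\qquad q_k^2=q(W)^2\Big(\frac mk+\langle\hat u,XKX^{\mathsf t}\hat u\rangle\Big).
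$$

**Proof.** The kernel of $B_k$ is spanned by $V\nu(W)$. This gives the first identity and shows that $B_k$ has full rank.

Write $u_k=(u',u'')\in\mathbf R^{k-m}\times\mathbf R^m$. By (3.1),
$$
Y^{\mathsf t}u'+X^{\mathsf t}u''=d_k\nu_k .
$$
Applying $V^{\mathsf t}$ shows that $W^{\mathsf t}u''\in\mathbf R\nu(W)$. Hence $u''=u(W)$, by the uniqueness stated after (3.1). Applying $(Y^+)^{\mathsf t}$ gives $u'=-(Y^+)^{\mathsf t}X^{\mathsf t}u''$. Adding $\|u'\|^2$ and $\|u''\|^2$ proves the second identity. ∎

The next lemma shows that the two factors involving the rectangular minor are nearly deterministic.

**Lemma 6.2.** *As $k\to\infty$ and then $m\to\infty$, in probability,*
$$
\|K\|\to0,\qquad \operatorname{Tr}K\to1,\qquad \frac km\,\Pi_{kk}\to1.
$$

**Proof.** By Theorem 3.2(i), $s(Y)\ge m^{3/4}/\sqrt k$ outside an event of probability $(Cm^{-1/4})^{m+1}+e^{-ck}$. Then $Y$ has full rank and $\|K\|\le m^{-1/2}$.

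We use the following elementary bound. If $z$ has independent centered coordinates with unit variance and bounded fourth moments, and $M$ is symmetric, then
$$
\mathbf E\langle z,Mz\rangle=\operatorname{Tr}M,\qquad \operatorname{Var}\langle z,Mz\rangle\le C\operatorname{Tr}M^2.
\tag{6.1}
$$

Let $\mathcal E:=\{s(Y)\ge k^{-2}\}$, whose probability tends to one. Put $Z_i:=(m+1)/D_i^2$, with $D_i$ as in (5.3). On $\mathcal E$, the variable $D_i^2$ is the quadratic form of the $i$-th row in an independent projection of rank $m+1$. Hence (6.1) gives
$$
\mathbf E[(1-Z_i^{-1})^2;\mathcal E]\le C/m .
$$
For $m\ge4$ and $k$ large, Theorem 3.2(ii) gives $\mathbf E[Z_i^2;\mathcal E]\le C$, with $C$ independent of $m$. The Cauchy–Schwarz inequality now yields $\mathbf E[|Z_i-1|;\mathcal E]\le Cm^{-1/2}$. By (5.3),
$$
\operatorname{Tr}K=\frac m{(m+1)k}\sum_{i\le k-m}Z_i ,
$$
which proves the second limit.

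Finally, write $Y=(Y',z)$, where $Y'=Y_{k-1,m-1}$ and $z$ is the last column. The Sherman–Morrison formula gives
$$
\Pi_{kk}^{-1}=1+\langle z,(Y'Y'^{\mathsf t})^{-1}z\rangle .
$$
Apply the first two limits to $Y'$, and then (6.1) to $z$. ∎

**Proof of Proposition 3.7.** Conditioning $A_k$ on $\mathcal F_{k-m}$ is the same as conditioning it on $Y$. Given $\varepsilon\in(0,1)$, call $Y$ *typical* if it has full rank and
$$
\|K\|\le\varepsilon^2,\qquad |\operatorname{Tr}K-1|\le\varepsilon,\qquad \Big|\frac km\Pi_{kk}-1\Big|\le\varepsilon,\qquad \max_j\|V^{\mathsf t}e_j\|\le2k^{-1/8}.
$$
By Lemmas 3.4 and 6.2, this has probability tending to one as $k\to\infty$ and then $m\to\infty$.

Fix $m$ and a deterministic sequence of typical matrices $Y$. Passing to a subsequence, we may assume that $\frac km\Pi_{kk}\to a$ and $XKX^{\mathsf t}\Rightarrow Q$. By Lemma 5.2(i),
$$
(W,XKX^{\mathsf t})\Rightarrow(G,Q),
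$$
with $G$ Gaussian and independent of $Q$. The functions $p,q,u$ are continuous at almost every $G$. Thus Lemma 6.1 gives
$$
(p_k,q_k)\Rightarrow\Big(\sqrt a\,p(G),\ \langle\hat u,Q\hat u\rangle^{1/2}q(G)\Big),\qquad \hat u=\frac{u(G)}{\|u(G)\|}.
\tag{6.2}
$$

For a deterministic unit vector $e\in\mathbf R^m$, the coordinates of $X^{\mathsf t}e$ are independent and centered. They have unit variance, and their fourth moments are bounded independently of $m$. By (6.1) and Fatou's lemma,
$$
\mathbf E|\langle e,Qe\rangle-1|\le C\varepsilon .
$$
Since $G$ and $Q$ are independent, the same bound holds with $e=\hat u$. Also $|a-1|\le\varepsilon$. As $F$ is continuous with compact support, (6.2) implies
$$
\limsup_{k\to\infty}\ \sup_{Y\text{ typical}}\big|\mathbf E[F(p_k,q_k)\mid Y]-\mathbf EF(p(G),q(G))\big|\le\vartheta(\varepsilon),
\tag{6.3}
$$
where $\vartheta(\varepsilon)\to0$ as $\varepsilon\to0$, and $\vartheta$ does not depend on $m$.

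It remains to compute the Gaussian law. Multiplying $G$ on the right by an orthogonal matrix preserves $q(G)$ and rotates $\nu(G)$. Hence $\nu(G)$ is, up to sign, uniform on the sphere and independent of $q(G)$. In particular $p(G)\Rightarrow|\xi|$ as $m\to\infty$.

Let $B$ consist of the first $m-1$ rows of $G$. Given $B$, the vector $(B^+)^{\mathsf t}x$ in the definition of $u(G)$ is centered Gaussian with covariance $(BB^{\mathsf t})^{-1}$. So
$$
m\,q(G)^2\overset{d}{=}1+\langle z,(BB^{\mathsf t})^{-1}z\rangle,
$$
with $z$ an independent standard Gaussian vector in $\mathbf R^{m-1}$. By rotation invariance, the last quadratic form has the law of $\|z\|^2\,[(BB^{\mathsf t})^{-1}]_{11}$. The reciprocal of this diagonal entry is the squared distance from a Gaussian vector to an independent subspace of codimension two, which has the law of $R^2$. Therefore $q(G)\Rightarrow1/R$.

Letting $m\to\infty$ and then $\varepsilon\to0$ in (6.3) completes the proof. ∎

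## Appendix A. Proofs of auxiliary results

### A.1. Existence of the factorization

For finitely supported $\chi$, the positivity of $\mathbf P(\Omega)$ is due to [9]. In general, Theorem 3.2(i) gives $\mathbf P(\det A_k=0)\le e^{-ck}$ for large $k$. Hence, for some $l$, the event $\Omega'$ that all $A_k$ with $k\ge l$ are invertible has positive probability.

Permutations of the first $l$ rows preserve $\Omega'$ and the law of the array. On $\Omega'$, the permutation chosen by partial pivoting for $A_l$ makes all smaller leading minors invertible as well. Thus $\mathbf P(\Omega)\ge\mathbf P(\Omega')/l!>0$.

If $\chi$ has no atoms, then $\mathbf P(\Omega)=1$ by induction, because $\det A_k$ is affine in $a_{kk}$ with slope $\det A_{k-1}$.

### A.2. Proof of Lemma 3.4

Put $M:=A_k/\sqrt k$. The diagonal blocks of $(H_k-\mathrm i\eta)^{-1}$ are $\mathrm i\eta(MM^{\mathsf t}+\eta^2)^{-1}$ and $\mathrm i\eta(M^{\mathsf t}M+\eta^2)^{-1}$. On $\mathcal D_k$, for a unit vector $v$ with $\|Mv\|\le\eta$, the Cauchy–Schwarz inequality gives
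$$
v_j^2\le\big[(M^{\mathsf t}M+\eta^2)^{-1}\big]_{jj}\big(\|Mv\|^2+\eta^2\big)\le4\eta .
$$
The same argument applies to $M^{\mathsf t}$.

For the last assertion, use the notation of Section 6. The matrix $Y$ has full rank with probability tending to one. On that event $\mathbf E[\|XV\|_{\rm HS}^2\mid Y]=m^2$, and every unit vector $v\in\ker Y$ satisfies $\|A_kv\|\le\|XV\|_{\rm HS}$. The latter is at most $k^{1/4}$ with probability tending to one. ∎

### A.3. Proof of Lemma 5.1

Let $I:=\{j:|v_j|>\gamma^{1/3}\}$. Then $|I|\le\Lambda^2\gamma^{-2/3}$, and so $\sum_{j\in I}|w_j|\le\Lambda^2\gamma^{1/3}$. The function $\hat\chi$ is $1$-Lipschitz and bounded by one. Replacing $\hat\chi(w_j+v_j)$ by $\hat\chi(v_j)$ for all $j\in I$ therefore changes $\Phi(w+v)$ by at most $\Lambda^2\gamma^{1/3}$.

For $j\notin I$ we use $|\hat\chi(t)-e^{-t^2/2}|\le C|t|^3$, which gives
$$
\prod_{j\notin I}\hat\chi(w_j+v_j)=\exp\Big(-\frac12\sum_{j\notin I}(w_j+v_j)^2\Big)+O_\Lambda(\gamma^{1/3}).
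$$
The same holds with $w=0$. Finally, since $w\perp v$,
$$
\sum_{j\notin I}\big((w_j+v_j)^2-v_j^2\big)=\|w\|^2-\sum_{j\in I}(w_j^2+2w_jv_j)=\|w\|^2+O_\Lambda(\gamma^{1/3}).
$$
Combining these estimates proves the lemma. ∎
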